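\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\R{{\bf R}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\F{{\cal F}}
\def\G{{\cal G}}
\def\W{{\cal W}}
\def\Z{{\cal Z}}
\def\RR{{\cal R}}
\def\p{\partial}
\def\e{\varepsilon}
\def\o{\omega}
\def\ph{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\newcommand{\st}[1]{\par\medskip\noindent #1\ }
\newcommand{\pf}[1]{\par\medskip\noindent\emph{Proof of #1.}\ }
\title{Degenerate Boundary Value Problems\\ for Functionals of It\^o Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Formulation of the problem and main assumptions}

Let $W=(w_1,\dots,w_{d_0})$ be a standard Wiener process on a complete probability space $(\Omega,\F,\P)$, and let $1\le d\le d_0$. We write $\F_t$ for the completed filtration of $(w_1,\dots,w_d)$ and $\G_t$ for that of $W$. For $x\in\R^n$ and $0\le s\le T$, let $y=y^{x,s}$ solve
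\begin{equation}\tag{1.1}
dy(t)=f(y(t),t,\o)\,dt+\beta(y(t),t,\o)\,dW(t),\qquad y(s)=x .
\end{equation}
The vector $f$ and the matrix $\beta$, with columns $\beta_1,\dots,\beta_{d_0}$, are $\F_t$-progressively measurable for each $x$. They are bounded by a constant $L$ and are Lipschitz in $x$ with the same constant. No regularity in $t$ is assumed. The argument $\o$ will usually be omitted.

For an open set $D\subset\R^n$ put $\tau=\tau^{x,s}=\inf\{t\in[s,T]:y^{x,s}(t)\notin D\}$, where $\inf\emptyset=\infty$. We study the functional
\begin{equation}\tag{1.2}
\RR_s(\ph,\Psi)(x)=\E\Big\{\Psi(y^{x,s}(T))\,1_{\{\tau>T\}}+\int_s^{\tau\wedge T}\ph(y^{x,s}(t),t)\,dt\ \Big|\ \F_s\Big\}.
\end{equation}
Here $\ph(x,t,\o)$ is $\F_t$-progressively measurable and $\Psi(x,\o)$ is $\F_T$-measurable, both jointly with $x$.

Dokuchaev [1, Theorem 5.1] represented (1.2), with $\Psi=0$, by a solution of a backward stochastic partial differential equation. He assumed that $\beta$ is independent of $x$, that either $f$ is independent of $x$ or $n=1$, and that the coercivity condition
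\begin{equation}\tag{1.3}
\sum_{k>d}\beta_k\beta_k^T\ge\delta I,\qquad\delta>0,
\end{equation}
holds. The first two restrictions were removed in [2] for smoother coefficients, under a strengthened form of (1.3). Under (1.3), strong solutions in $C^2$ regions were obtained by Du and Tang [3], and Schauder estimates on the torus by Li, Tang, and Ye [4].

Condition (1.3) excludes the basic non-Markov case $d=d_0$, in which the coefficients depend on all of the driving noise. Without (1.3) the backward equation is called degenerate. For $D=\R^n$ it has a Sobolev theory, due to Ma and Yong [5] and to Du, Tang, and Zhang [6]; see [7] for the representation. For a region with a boundary, the closest result known to us is [8]. It assumes that $\beta_1,\dots,\beta_d$ vanish on $\p D$, it defines a solution through the representation itself, and it gives continuity of the solution but no derivatives.

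Our aim is to remove (1.3), together with the other two restrictions, and to find the exact smoothness of (1.2). In \S2 we state that, under a condition imposed only at the points of $\p D$, the degenerate Dirichlet problem has a unique Sobolev solution, that this solution is (1.2), and that it satisfies a $W^1_p$ estimate for every $1<p\le\infty$. The proofs occupy \S\S3--4. In \S5 we treat nonsmooth regions. Convex regions are admissible, but a single reentrant corner can destroy the result. In \S6 we show that neither the number of derivatives nor the range of $p$ can be increased, and that, for nonrandom time-independent coefficients, our condition on $\p D$ is necessary for the case $p=\infty$. The forward equation for the killed process is solved in \S7.

Let us introduce the notation. Repeated indices are summed, and the index $k$ runs from $1$ to $d_0$. We put $b=\beta\beta^T$ and
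\[
A=\tfrac12 b_{ij}\p_i\p_j+f\cdot\nabla,\qquad B_k=\beta_k\cdot\nabla .
\]
If $D$ is bounded and $\p D\in C^2$, we fix $\rho\in C^2(\overline D)$ that is positive in $D$ and equals ${\rm dist}(x,\p D)$ near $\p D$. We put $N=\nabla\rho$ and $\mu_k=\beta_k\cdot N$. On $\p D$ the vector $N$ is the inner unit normal, and $(D^2\rho)N=0$.

\st{CONDITION (B).} \emph{The set $D$ is bounded, $\p D\in C^2$, and there are constants $K_0,\delta>0$ such that}
\[
K_0|\mu|^2-A\rho\ge\delta\qquad\text{for all }x\in\p D,\ t\in[0,T],\ \o\in\Omega .
\]

Thus at each boundary point the process either diffuses across $\p D$ or drifts outwards. Inside $D$ the matrix $\beta$ may degenerate arbitrarily. In a bounded $C^2$ region, (B) holds whenever $\beta\beta^T\ge\delta I$, which is a standing assumption of [1].

Let $H^0=L_2(D)$, with norm $\|\cdot\|$ and scalar product $(\cdot,\cdot)$. Let $H^1=\mathring W^1_2(D)$, $H^{-1}=(H^1)^*$, and $H^2=W^2_2(D)\cap H^1$. With $\overline{\cal P}$ the completed progressive $\sigma$-algebra of $\F_t$, we put
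\begin{align*}
X^j&=L^2([0,T]\times\Omega,\overline{\cal P};H^j),& Z^j&=L^2(\Omega,\F_T;H^j),\qquad C_0=C([0,T];Z^0),\\
\W_p&=L^p([0,T]\times\Omega,\overline{\cal P};W^1_p(D)),& \Z_p&=L^p(\Omega,\F_T;\mathring W^1_p(D)).
\end{align*}
No boundary condition is imposed on elements of $\W_p$. Unless we say otherwise, the positive constants $c,C$ depend only on $n,d_0,T,L,p,D,K_0,\delta$.

\section{Representation of functionals by solutions of boundary value problems}

We consider the problem
\begin{gather}
d_tv+(Av+B_k\chi_k+\ph)\,dt=\chi_k\,dw_k(t),\qquad \chi_k=0\ \text{ for }k>d,\tag{2.1}\\
v|_{\p D}=0,\qquad v(\cdot,T)=\Psi .\tag{2.2}
\end{gather}
For $\Psi=0$ this is the system (2.1), (2.2), (2.5) of [1]. Since $\beta$ is Lipschitz, the operators $A:H^1\to H^{-1}$ and $B_k:H^0\to H^{-1}$ are bounded.

\st{DEFINITION.} A solution of (2.1)--(2.2) is a pair $v\in X^1$, $\chi_1,\dots,\chi_d\in X^0$ such that, for each $s$, the element $v(s)\in Z^0$ is $\F_s$-measurable and, a.s.\ in $H^{-1}$,
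\[
v(s)=\Psi+\int_s^T(Av+B_k\chi_k+\ph)\,dt-\int_s^T\chi_k\,dw_k .
\]
By the Krylov--Rozovskii theorem [9] (see [3, \S2.2] for the backward form), such a $v$ belongs to $C_0$, and It\^o's formula holds for $\|v(s)\|^2$.

\st{THEOREM 2.1.} \emph{Let (B) hold, and let $\ph\in\W_2$, $\Psi\in Z^1$. Then (2.1)--(2.2) has exactly one solution, and $v(s)=\RR_s(\ph,\Psi)$ in $Z^0$ for every $s$. Moreover,}
\begin{equation}\tag{2.3}
\sup_s\|v(s)\|_{Z^1}+\sum_k\big(\|\chi_k\|_{X^0}+\|B_kv+\chi_k\|_{\W_2}\big)\le C\big(\|\Psi\|_{Z^1}+\|\ph\|_{\W_2}\big).
\end{equation}

\st{THEOREM 2.2.} \emph{Let (B) hold, let $s\in[0,T]$, and put $v(s)=\RR_s(\ph,\Psi)$.}

\emph{a) If $1<p<\infty$, $\ph\in\W_p$, and $\Psi\in\Z_p$, then a.s.\ $v(s)\in\mathring W^1_p(D)$ and}
\begin{equation}\tag{2.4}
\|v(s)\|^p_{W^1_p}\le C\,\E\Big\{\|\Psi\|^p_{W^1_p}+\int_s^T\|\ph(t)\|^p_{W^1_p}\,dt\ \Big|\ \F_s\Big\}.
\end{equation}

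\emph{b) Let $|\ph|\le M$, let $\ph$ and $\Psi$ be Lipschitz in $x\in\overline D$ with constant $M$, and let $\Psi|_{\p D}=0$. Then $v(s)|_{\p D}=0$, and $|v(x,s)-v(x',s)|\le CM|x-x'|$ a.s.\ for all $x,x'\in\overline D$.}

\emph{c) Almost surely, $\tau\wedge T$ is unchanged if the exit from $D$ is replaced, as in [1], by the exit from $\overline D$.}

\medskip
Three devices in the proofs come from the whole-space theory [5], [6]: vanishing viscosity, the use of $B_kv+\chi_k$ as a single unknown, and It\^o's formula for a convex function of the gradient. Integration by parts along $\p D$ is familiar from elliptic $W^2_2$ estimates [10, Chap.~3], and exponential weights in the distance are a classical device in gradient estimates. The new step is the boundary identity (3.9), in which all second derivatives of $v$ cancel and only the quantities in (B) remain. Parts b) and c) use the classical barrier method; the argument for b) is close to the estimates of distances between exit times in [11].

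\section{A priori inequalities}

In Lemmas 3.1 and 3.2 the set $D$ is an arbitrary open set, and $C$ does not depend on it.

\st{LEMMA 3.1.} \emph{For $1<p<\infty$ and every $s$,}
\[
\E\|\RR_s(\ph,\Psi)\|_{L_p}^p\le C\,\E\Big(\|\Psi\|^p_{L_p}+\int_s^T\|\ph(t)\|^p_{L_p}dt\Big).
\]

\st{LEMMA 3.2.} \emph{Let $\ph\in X^0$, $\Psi\in Z^0$. Every solution of (2.1)--(2.2) satisfies}
\begin{equation}\tag{3.1}
\|v\|_{C_0}+\sum_k\|B_kv+\chi_k\|_{X^0}\le C\big(\|\Psi\|_{Z^0}+\|\ph\|_{X^0}\big).
\end{equation}
\emph{In particular, there is at most one solution.}

\medskip
For the main inequality we need approximations of $|\xi|^p/p$ with bounded second derivatives. For $1<p<\infty$ and $0<\sigma\le1$ put
\[
m(r)=\Big(\frac{\sigma+r^2}{1+\sigma r^2}\Big)^{(p-2)/2},\qquad g(r)=\int_0^r t\,m(t)\,dt,\qquad G(\xi)=g(|\xi|),\quad\xi\in\R^n .
\]
We write $G'=(G_1,\dots,G_n)$ for the gradient of $G$, and $G''[\cdot,\cdot]$ for its Hessian form. Let $\psi=e^{K\rho}$ with $K\ge0$. For fixed $t,\o$ and for $u\in H^2$, $\zeta_k\in H^1$, $\phi\in W_2^1(D)$, put
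\[
I(u,\zeta,\phi)=\int_D\Big\{\dv\big(\psi G'(\nabla u)\big)\,(Au+B_k\zeta_k+\phi)+\tfrac12\psi\,G''(\nabla u)[\nabla\zeta_k,\nabla\zeta_k]\Big\}dx,
\]
and put $\theta_k=B_k\nabla u+\nabla\zeta_k$.

\st{LEMMA 3.3.} \emph{Let (B) hold. There are constants $K,c,C$, independent of $\sigma$, such that}
\begin{equation}\tag{3.2}
I(u,\zeta,\phi)\ge c\sum_k\int_Dm(|\nabla u|)|\theta_k|^2dx-C\int_D\big(G(\nabla u)+G(\nabla\phi)\big)dx-C\int_{\p D}g(\phi)\,dS .
\end{equation}

\pf{Lemma 3.1} It suffices to show that, for $s\le t\le T$ and measurable $h(x,\o)\ge0$,
\begin{equation}\tag{3.3}
\E\int_{\R^n}\big(\E\{h(y^{x,s}(t))|\F_s\}\big)^pdx\le C\,\E\int_{\R^n}h^p\,dx .
\end{equation}
Suppose first that all $x$-derivatives of $f,\beta$ are bounded. Then $x\mapsto y^{x,s}(t)$ is a.s.\ a $C^1$-diffeomorphism [12, Theorem 4.6.5]. Its Jacobian determinant is
\[
J=\exp\Big\{\int_s^t\dv\beta_k\,dw_k+\int_s^t\big(\dv f-\tfrac12\p_i\beta_k^j\,\p_j\beta_k^i\big)dr\Big\},
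\]
where the integrands are evaluated along $y^{x,s}$. Hence $\E\{J^{-1/(p-1)}|\F_s\}\le C$, and this bound involves only the first derivatives of $f,\beta$. H\"older's inequality gives $(\E\{h(y)|\F_s\})^p\le C\,\E\{h(y)^pJ|\F_s\}$. Integration in $x$ gives (3.3).

For Lipschitz coefficients, mollification and Fatou's lemma give (3.3) for bounded $h$ that are continuous in $x$. Now let $a(x,\o)\ge0$ be bounded, $\F_s$-measurable, and supported in a fixed ball. Consider the finite measure $h\mapsto\E\int a(x)h(y^{x,s}(t))dx$ on $\R^n\times\Omega$. On finite sums $\sum1_{\Gamma_i}(\o)h_i(x)$, with $h_i$ continuous and compactly supported, it is bounded by $C\|a\|_{p/(p-1)}\|h\|_p$. These sums are dense in $L^p$ of the sum of this measure and $dx\times\P$. So the bound holds for all $h$, and (3.3) follows by duality. The lemma is proved.

\pf{Lemma 3.2} Put $q=\sum_k\big[(\dv\beta_k)^2-\p_i\beta_k^j\,\p_j\beta_k^i\big]$. For smooth $\beta$,
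\begin{equation}\tag{3.4}
\dv(\beta_k\dv\beta_k-B_k\beta_k)=q,
\end{equation}
because the second derivatives of $\beta$ cancel. Let $u\in H^1$, $\zeta_k\in H^0$, and $z_k=B_ku+\zeta_k$. Integration by parts and (3.4) give
\[
\sum_k\|\zeta_k\|^2-2(Au+B_k\zeta_k,u)=\sum_k\|z_k\|^2+2(z_k,u\dv\beta_k)+\int_Du^2\big(\dv f+\tfrac12q\big)dx .
\]
By approximation this also holds for Lipschitz coefficients. The right-hand side is at least $\frac12\sum\|z_k\|^2-C\|u\|^2$. Now (3.1) follows from It\^o's formula for $\|v\|^2$ and Gronwall's lemma. The lemma is proved.

\pf{Lemma 3.3} Put $p_*=\min(p,2)$ and $p^*=\max(p,2)$. The quotient $rm'/m$ lies between $0$ and $p-2$. Hence $(p_*-1)m\le g''\le(p^*-1)m$, and
\begin{equation}\tag{3.5}
G'(\xi)=m(|\xi|)\xi,\qquad G''(\xi)[e,e]\ge(p_*-1)m(|\xi|)|e|^2,\qquad p_*g\le rg'=r^2m\le p^*g .
\end{equation}
The last relation gives $g(Rr)\le R^{p^*}g(r)$ for $R\ge1$. Considering separately the cases $|r_2|\le\kappa|r_1|/p^*$ and $|r_2|>\kappa|r_1|/p^*$, we obtain, for $0<\kappa<1$,
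\begin{equation}\tag{3.6}
|g'(r_1)r_2|\le\kappa g(r_1)+C_\kappa g(r_2).
\end{equation}

Since $m$ and $G''$ are bounded and continuous, both sides of (3.2) are continuous in $(u,\zeta)$ for the norms of $H^2$ and $H^1$. They are also continuous under uniform convergence of $f,\beta$, and a small mollification preserves (B) with $\delta/2$. So we may assume that $f,\beta$ are smooth, $\zeta_k\in C_0^\infty(D)$, $u\in C^2(\overline D)$, and $u|_{\p D}=0$. (Such $u$ are dense in $H^2$: straighten the boundary, reflect oddly, and mollify.)

Write $\xi=\nabla u$, $U=G(\xi)$, and $\ell_k=G'(\xi)\cdot\nabla\zeta_k$, so that $B_kU+\ell_k=G'\cdot\theta_k$. For the moment let $u\in C^3(\overline D)$, with no boundary condition. We have
\begin{gather*}
\p_l(Au+B_k\zeta_k)=A\xi_l+B_k\p_l\zeta_k+\p_l\beta_k\cdot\theta_k+\p_lf\cdot\xi,\\
AU=G'\cdot A\xi+\tfrac12G''[B_k\xi,B_k\xi],\qquad B_k\ell_k=G'\cdot B_k\nabla\zeta_k+G''[B_k\xi,\nabla\zeta_k].
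\end{gather*}
Therefore
\[
-G'\cdot\nabla(Au+B_k\zeta_k)+\tfrac12G''[\nabla\zeta_k,\nabla\zeta_k]=\tfrac12G''[\theta_k,\theta_k]-AU-B_k\ell_k-G_l(\p_l\beta_k\cdot\theta_k+\p_lf\cdot\xi).
\]
Introduce the vector field $V=\frac12\beta_k\dv(\psi\beta_k)-\frac12\psi B_k\beta_k+\psi f$. By (3.4),
\[
\dv V=\tfrac12b_{ij}\p_i\p_j\psi+(B_k\psi)\dv\beta_k+\tfrac12\psi q+\dv(\psi f),
\]
which contains no second derivatives of $\beta$. On $\p D$ we have $\psi=1$ and $\ell_k=0$. Integrate by parts once, substitute $\ell_k=G'\cdot\theta_k-B_kU$, and then integrate the remaining term $-V\cdot\nabla U$ by parts. This gives
\[
-\int_D\psi(AU+B_k\ell_k)dx=\int_D\big[\dv(\psi\beta_k)\,G'\cdot\theta_k+U\dv V\big]dx+\int_{\p D}\big[\tfrac12\mu_kB_kU+U\,V\cdot N\big]dS .
\]
Integrating the first term of $I$ by parts and using the above formulas, we obtain
\begin{equation}\tag{3.7}
I=\int_D\big(\tfrac12\psi G''[\theta_k,\theta_k]+R\big)dx+\int_{\p D}\big(\Gamma-(G'\cdot N)\phi\big)dS,
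\end{equation}
where
\begin{align*}
R&=\dv(\psi\beta_k)\,G'\cdot\theta_k+U\dv V-\psi G_l(\p_l\beta_k\cdot\theta_k+\p_lf\cdot\xi+\p_l\phi),\\
\Gamma&=-(G'\cdot N)Au+\tfrac12\mu_kB_kU+U\,V\cdot N .
\end{align*}
No third derivatives occur in (3.7), so it holds for $u\in C^2(\overline D)$. By (3.5),
\begin{equation}\tag{3.8}
|R|\le C_K\Big(m(|\xi|)\,|\xi|\sum_k|\theta_k|+G(\xi)+g'(|\xi|)\,|\nabla\phi|\Big).
\end{equation}

Now we use $u|_{\p D}=0$. On $\p D$ we have $\xi=\lambda N$ with $\lambda=\xi\cdot N$, so $U=g(\lambda)$ and $G'=g'(\lambda)N$. The symmetric form $S=D^2u-\lambda D^2\rho$ vanishes on pairs of tangent vectors, and $\nabla U=g'(\lambda)SN$. Write $\beta_k=\mu_kN+\bar\beta_k$ with $\bar\beta_k$ tangent. Then $Au=\lambda A\rho+\frac12|\mu|^2S[N,N]+\mu_kS[\bar\beta_k,N]$, and hence
\begin{align*}
(G'\cdot N)Au&=\lambda g'(\lambda)A\rho+\tfrac12|\mu|^2N\cdot\nabla U+\mu_k\bar\beta_k\cdot\nabla U,\\
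\tfrac12\mu_kB_kU&=\tfrac12|\mu|^2N\cdot\nabla U+\tfrac12\mu_k\bar\beta_k\cdot\nabla U .
\end{align*}
The normal derivatives of $U$ cancel, and
\[
\Gamma=-\lambda g'(\lambda)A\rho-\tfrac12\mu_k\bar\beta_k\cdot\nabla U+U\,V\cdot N .
\]
The field $\mu_k\bar\beta_k$ is tangent and of class $C^1$. By the divergence theorem on $\p D$, the middle term has the same integral as $\frac12U\dv_{\p D}(\mu_k\bar\beta_k)$. Here $\dv_{\p D}Y=\dv Y-N\cdot(N\cdot\nabla)Y$. We have
\begin{align*}
\dv_{\p D}(\mu_k\bar\beta_k)&=B_k\mu_k-\mu_kN\cdot\nabla\mu_k+\mu_k\dv_{\p D}\beta_k-|\mu|^2\Delta\rho,\\
2V\cdot N&=K|\mu|^2+\mu_k\dv\beta_k-(B_k\beta_k)\cdot N+2f\cdot N .
\end{align*}
Also $B_k\mu_k=(B_k\beta_k)\cdot N+b_{ij}\p_i\p_j\rho$ and $\dv\beta_k-N\cdot\nabla\mu_k=\dv_{\p D}\beta_k$. Adding, we arrive at the identity
\begin{equation}\tag{3.9}
\int_{\p D}\Gamma\,dS=\int_{\p D}\Big\{-\big(\lambda g'(\lambda)-g(\lambda)\big)A\rho+g(\lambda)\Big[\frac{K-\Delta\rho}{2}|\mu|^2+\mu_k\dv_{\p D}\beta_k\Big]\Big\}dS .
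\end{equation}

By (3.5), $(p_*-1)g\le\lambda g'-g\le(p^*-1)g$. By (B), the integrand on the right of (3.9) is therefore at least
\[
g(\lambda)\big[(p_*-1)\delta+(K/2-C)|\mu|^2-C|\mu|\big],
\]
with $C$ independent of $K$. Fix $K$ so large that this is at least $\frac12(p_*-1)\delta g(\lambda)$. The boundary term $g'(\lambda)\phi$ in (3.7) is then absorbed by means of (3.6). Finally, we estimate (3.8) by (3.5), (3.6), and the inequality $m|\xi||\theta_k|\le\kappa m|\theta_k|^2+m|\xi|^2/\kappa$ with small $\kappa$. This gives (3.2). The lemma is proved.

\section{Solvability of (2.1)--(2.2) and estimates of the gradient}

\emph{Proof of Theorem 2.1.} Uniqueness is contained in Lemma 3.2. Put $M=\|\Psi\|_{Z^1}+\|\ph\|_{\W_2}$ and $A^\e=A+\frac\e2\Delta$. The operator $A^\e$ corresponds to the matrix $(\beta,\sqrt\e I)$, which has $n$ additional columns; for these columns we take $\zeta_k=0$. For small $\e>0$, condition (B) holds for this matrix with $\delta/2$. So Lemmas 3.2 and 3.3 apply to $A^\e$ with constants independent of $\e$. We denote the corresponding form $I$ by $I^\e$.

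Take $\psi$ from Lemma 3.3 with $p=2$, for which $m=1$ and $G=|\xi|^2/2$. Let $e_1,e_2,\dots$ be an orthonormal basis in $H^0$ of Dirichlet eigenfunctions of $-\dv(\psi\nabla)$. By elliptic regularity [13, Chaps.~8, 9], this operator has domain $H^2$, and $e_i\in C^2(D)\cap C(\overline D)$ with $e_i|_{\p D}=0$. The projections $P_\nu$ onto the span of $e_1,\dots,e_\nu$ converge strongly to the identity in $H^0$, $H^1$, and $H^2$. They do not increase $\Phi(u)=\frac12\int_D\psi|\nabla u|^2dx$.

Let $v_\nu,\chi_{\nu,k}$ take values in this span and solve
\begin{equation}\tag{4.1}
dv_\nu=-P_\nu F_\nu\,dt+\chi_{\nu,k}\,dw_k,\qquad F_\nu=A^\e v_\nu+B_k\chi_{\nu,k}+\ph,\qquad v_\nu(T)=P_\nu\Psi,
\end{equation}
with $\chi_{\nu,k}=0$ for $k>d$. This is a finite-dimensional linear backward equation with bounded coefficients, so it has a square-integrable solution [14]. Since $\dv(\psi\nabla v_\nu)$ lies in the same span, It\^o's formula gives
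\[
\E\Phi(v_\nu(s))+\E\int_s^TI^\e(v_\nu,\chi_\nu,\ph)\,dt=\E\Phi(P_\nu\Psi).
\]
We apply (3.2), the trace inequality for $\ph$, and Gronwall's lemma. The additional columns contribute $\e\|D^2v_\nu\|^2$ to (3.2), so
\begin{equation}\tag{4.2}
\sup_s\|v_\nu(s)\|^2_{Z^1}+\sum_k\|B_k\nabla v_\nu+\nabla\chi_{\nu,k}\|_{X^0}^2+\e\|v_\nu\|_{X^2}^2\le CM^2 .
\end{equation}

For fixed $\e$, it follows that $v_\nu$ is bounded in $X^2$, $\chi_{\nu,k}$ in $X^1$, and $F_\nu$ in $X^0$. Along a subsequence they converge weakly to $v^\e$, $\chi^\e_k$, and $F^\e=A^\e v^\e+B_k\chi_k^\e+\ph$. Also $P_\nu F_\nu\to F^\e$ weakly. By (4.1), $v_\nu(s)$ converges weakly for every $s$. Thus $(v^\e,\chi^\e)$ solves (2.1)--(2.2) with $A^\e$ in place of $A$, and it satisfies (4.2).

Next we apply It\^o's formula to $v_\nu(y(t),t)$, where $y=y^{x,s}$ is the \emph{original} process (1.1). Since $v_\nu=\sum_{i\le\nu}c_i(t)e_i(x)$, only the product rule is needed. Up to the exit from any $D'\Subset D$, the differential equals $-\ph_\nu(y(t),t)dt$ plus the differential of a $\G_t$-martingale, where
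\begin{equation}\tag{4.3}
\ph_\nu=P_\nu F_\nu-Av_\nu-B_k\chi_{\nu,k}=\ph+\tfrac\e2\Delta v_\nu+(P_\nu F_\nu-F_\nu).
\end{equation}
Take the conditional expectation given $\F_s$ and let $D'\uparrow D$. We may pass to the limit, because $e_i\in C(\overline D)$, $\E\sup_t|c_i|<\infty$, and, by Lemma 3.1, $\E\int_s^{\tau\wedge T}|\ph_\nu(y(t),t)|dt<\infty$ for a.e.\ $x$. As $e_i|_{\p D}=0$, we obtain $v_\nu(s)=\RR_s(\ph_\nu,P_\nu\Psi)$.

By Lemma 3.1, the operator $\RR_s:X^0\times Z^0\to Z^0$ is bounded, and hence weakly continuous. Letting $\nu\to\infty$ and using (4.2), we get
\begin{equation}\tag{4.4}
v^\e(s)=\RR_s\big(\ph+\tfrac\e2\Delta v^\e,\Psi\big),\qquad\|\e\Delta v^\e\|_{X^0}\le C\sqrt\e\,M .
\end{equation}
So $v^\e\to v$ in $C_0$ as $\e\to0$, where $v(s)=\RR_s(\ph,\Psi)$. By (3.1) and (4.2), the pairs $(v^\e,\chi^\e)$ satisfy (2.3) uniformly in $\e$. Along a subsequence, $v^\e\to v$ weakly in $X^1$ and $\chi_k^\e\to\chi_k$ weakly in $X^0$. The limit solves (2.1)--(2.2) and satisfies (2.3). The theorem is proved.

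\pf{Theorem 2.2} a) First let $\ph,\Psi$ be finite sums of products of bounded random factors and smooth functions of $x$, with $\Psi$ compactly supported in $D$. Such data are dense in $\W_p\times\Z_p$. Let $v^\e,\chi^\e,F^\e,P_\nu$ be as above. For any $K\ge0$, $p$, and $\sigma$, put $\Phi(u)=\int_D\psi G(\nabla u)dx$. We claim that
\begin{equation}\tag{4.5}
\E\Phi(v^\e(s))+\E\int_s^TI^\e(v^\e,\chi^\e,\ph)\,dt=\E\Phi(\Psi).
\end{equation}
Indeed, apply the finite-dimensional It\^o formula to $\Phi(P_\nu v^\e)$. Since $P_\nu F^\e\in H^1$, the drift equals
\[
\big(\dv(\psi G'(\nabla P_\nu v^\e)),P_\nu F^\e\big)+\tfrac12\int_D\psi\,G''(\nabla P_\nu v^\e)[\nabla P_\nu\chi^\e_k,\nabla P_\nu\chi^\e_k]\,dx .
\]
As $\nu\to\infty$, the projections of $v^\e$, $\chi_k^\e$, $F^\e$, $v^\e(s)$, and $\Psi$ converge strongly in $X^2$, $X^1$, $X^0$, $Z^1$, and $Z^1$, respectively. Since $G''$ is bounded and continuous, (4.5) follows.

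Choose $K$ by Lemma 3.3. Then (4.5), (3.2), and Gronwall's lemma give
\[
\E\int_DG(\nabla v^\e(s))dx\le C\,\E\int_DG(\nabla\Psi)dx+C\,\E\int_s^T\Big(\int_DG(\nabla\ph)dx+\int_{\p D}g(\ph)dS\Big)dt .
\]
The value $m(r)$ lies between $1$ and $|r|^{p-2}$, and for $r\ne0$ it tends to $|r|^{p-2}$ as $\sigma\to0$. We let $\sigma\to0$, using Fatou's lemma on the left and dominated convergence on the right. By the trace and Friedrichs inequalities,
\[
\|v^\e(s)\|_{\Z_p}\le C\big(\|\Psi\|_{\Z_p}+\|\ph\|_{\W_p}\big).
\]
Since $\Z_p$ is reflexive, (4.4) gives the same bound for $v(s)$. It extends to all data by density and Lemma 3.1. To get (2.4), apply it to $1_\Gamma1_{\{t\ge s\}}\ph$ and $1_\Gamma\Psi$ with arbitrary $\Gamma\in\F_s$.

c) Let $\rho_1\in C^2(\overline D)$ be positive in $D$ and equal to $\rho-K_0\rho^2$ near $\p D$. By (B), $A\rho_1\le-\delta$ on $\p D$. The function $A\rho_1$ is bounded, and it is continuous in $x$ uniformly in $t,\o$. Hence $A\rho_1\le-\delta/2+C_1\rho_1$ in $\overline D$. Let $\bar\tau$ be the minimum of $T$ and the exit time from $\overline D$. It\^o's formula for $e^{-C_1t}\rho_1(y(t))$ shows that, for every stopping time $\vartheta$ with $s\le\vartheta\le\bar\tau$,
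\begin{equation}\tag{4.6}
\E\{\rho(y(\bar\tau))+\bar\tau-\vartheta\,|\,\G_\vartheta\}\le C\rho(y(\vartheta)).
\end{equation}
Taking $\vartheta=\tau\wedge T$, we obtain $\bar\tau=\tau\wedge T$ a.s.

b) If $x\in\p D$, then $\tau=s$ and $v(x,s)=0$. Let primes refer to the process started at $x'$. Put $\vartheta=\bar\tau\wedge\bar\tau'$, $\varrho=\sup_t|y(t)-y'(t)|$, and $\Xi=\rho(y(\bar\tau))+\bar\tau-\vartheta$. The variable under the expectation in (1.2) is $Y=\Psi(y(\bar\tau))+\int_s^{\bar\tau}\ph(y(t),t)dt$. Since $|\Psi|\le CM\rho$,
\[
|Y-Y'|\le CM\varrho+CM\,1_{\{\vartheta<T\}}(\Xi+\Xi').
\]
If $\vartheta<T$, then one of the points $y(\vartheta),y'(\vartheta)$ lies on $\p D$, so $\rho(y(\vartheta))+\rho(y'(\vartheta))\le C\varrho$. By (4.6),
\[
\E\{|Y-Y'|\,|\,\F_s\}\le CM\,\E\{\varrho\,|\,\F_s\}\le CM|x-x'| .
\]
The theorem is proved.

\section{Regions with nonsmooth boundaries}

In this section (B) is not assumed, and we consider only $p=2$.

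\st{THEOREM 5.1.} \emph{Problem (2.1)--(2.2) has exactly one solution, and $v(s)=\RR_s(\ph,\Psi)$ for every $s$, in each of the following cases:}

\emph{a) $D$ is any open set, (1.3) holds, $\ph\in X^0$, and $\Psi\in Z^0$;}

\emph{b) $D$ is bounded and convex, $\beta\beta^T\ge\delta I$, $\ph\in\W_2$, and $\Psi\in Z^1$;}

\emph{c) $D$ is any open set, $\beta$ is independent of $x$, $\beta\beta^T=I$, $\ph\in X^1$, and $\Psi\in Z^1$.}

\medskip
Case a) contains Theorem 5.1 of [1]. Cases b) and c) allow $d=d_0$. One might expect that $\beta\beta^T\ge\delta I$ suffices in every open set, or at least in every Lipschitz region. This is false.

\st{THEOREM 5.2.} \emph{Let $n=d=d_0=2$, $D=\{x\in(-1,1)^2:x_1>-|x_2|\}$, $f=0$, and $\beta={\rm diag}(1,\alpha(w_1(t)))$. Here $\alpha(r)=1$ for $r\le0$, and $\alpha(r)=\Lambda=\cot\frac\pi{10}\cot\frac\pi{20}$ for $r>0$. Then the functional $v(s)=\RR_s(1,0)$ does not belong to $X^1$.}

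\pf{Theorem 5.1} Uniqueness is contained in Lemma 3.2. Take bounded open sets $D_l\uparrow D$ with smooth boundaries and $D_l\Subset D$. In case b) take them convex and containing a fixed ball. In all three cases $\beta\beta^T$ is uniformly positive, so (B) holds in every $D_l$.

Suppose first that $\Psi$, and in cases a) and c) also $\ph$, takes values in $\mathring W_2^1(D_{l_0})$ for some $l_0$. Such data are dense. For $l\ge l_0$, let $(v^l,\chi^l)$ be the solution in $D_l$ given by Theorem 2.1, extended by zero. We shall show that its norm in $X^1\times X^0$ is at most $C$ times the stated norms of the data, with $C$ independent of $l$ and $l_0$.

This is enough. Indeed, the exit times from $D_l$ increase to $\tau$, and they are eventually infinite if $\tau=\infty$. So $v^l(s)\to\RR_s(\ph,\Psi)$ in $Z^0$ by dominated convergence, with the majorant $\RR_s(|\ph|,|\Psi|)$. A weak limit of $(v^l,\chi^l)$ satisfies the equation when tested against $C_0^\infty(D)$, and so it is a solution. The uniform bound and Lemma 3.1 then extend the result to all data.

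In case a) the bound follows from (3.1), since $\chi_k=0$ for $k>d$. In the other two cases take $p=2$ and $K=0$, and put $z_k=B_ku+\zeta_k$. We claim that, in $D_l$,
\begin{equation}\tag{5.1}
I(u,\zeta,\phi)\ge-C\Big(\|\nabla u\|^2+\sum_k\|z_k\|^2+\|\phi\|^2_{W_2^1}\Big),
\end{equation}
with $C$ independent of $l$; in case c) we assume here that $\phi\in H^1$. Since $I^\e=I+\frac\e2\|\Delta u\|^2$, the required bound follows from (5.1), (4.5), (3.1), and Gronwall's lemma. As in Lemma 3.3, it suffices to prove (5.1) for smooth coefficients and smooth $u,\zeta$.

b) For $K=0$ the constant in (3.8) does not depend on the region. By convexity, $D^2\rho\le0$ on $\p D_l$, so the integrand on the right of (3.9) is at least $-C\lambda^2$. On $\p D_l$ we have $\sum z_k^2=\lambda^2|\mu|^2\ge c\lambda^2$. Integrating $\dv((x-x_0)h^2)$, where $x_0$ is the centre of the fixed ball, we obtain
\[
\int_{\p D_l}h^2dS\le C\|h\|\,(\|h\|+\|\nabla h\|)
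\]
uniformly in $l$. Apply this to $h=z_k$ and $h=\phi$, and note that $|\nabla z_k|\le|\theta_k|+C|\nabla u|$. The term $\frac12\sum\|\theta_k\|^2$ in (3.7) absorbs the resulting terms with $\theta_k$, and (5.1) follows.

c) Put $Y=\beta_k\zeta_k$ and $Q=\beta_kz_k=\nabla u+Y$. Write $(\rot Y)_{ij}=\p_iY_j-\p_jY_i$. Since $Y$ vanishes on the boundary,
\[
\sum_k\|\nabla\zeta_k\|^2\ge\|\nabla Y\|^2=\|\dv Y\|^2+\tfrac12\|\rot Y\|^2 .
\]
As $B_k\zeta_k=\dv Y$ and $\rot Q=\rot Y$, this gives
\[
I\ge\tfrac12\|\dv Q\|^2+\tfrac14\|\rot Q\|^2+(\Delta u,f\cdot\nabla u)-(\nabla u,\nabla\phi).
\]
Let $h$ be a vector field that is normal on $\p D_l$. Integration of $\dv\big((f\cdot h)h-\frac12f|h|^2\big)$ gives the Rellich identity
\[
\int_{D_l}\big[(f\cdot h)\dv h+f_ih_j(\p_jh_i-\p_ih_j)\big]dx=-\tfrac12\int_{\p D_l}(f\cdot N)|h|^2dS+O(\|h\|^2).
\]
Apply it to $h=\nabla u$ and to $h=Q$, which coincide on $\p D_l$. We get
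\[
|(\Delta u,f\cdot\nabla u)|\le C\|Q\|\big(\|\dv Q\|+\|\rot Q\|+\|Q\|\big)+C\|\nabla u\|^2,
\]
and (5.1) follows. The theorem is proved.

\pf{Theorem 5.2} For $a\in\R$ put $A_a=\frac12\p_1^2+\frac12\alpha(x_1-a)^2\p_2^2$. This is an operator in divergence form; let ${\cal E}_a$ be its quadratic form. Let $u_a(x,t)$ be the weak solution of $\p_tu=A_au+1$ with zero initial and boundary values.

The function $u_a$ is continuous on $\overline D\times[0,T]$ [15, Chap.~III]. In the interior, $\p_tu_a$ and $\p_2^2u_a$ solve the homogeneous equation, so they are locally bounded. Hence $\Delta u_a$ is locally bounded, and the second derivatives of $u_a$ are locally summable to every power. The It\^o--Krylov formula [16, Chap.~2, \S10] therefore applies. It shows that $u_a(x,t)$ is the mean of the minimum of $t$ and the exit time for the process $dy_1=dw_1$, $dy_2=\alpha(y_1-a)dw_2$ started at $x$. In particular, $u_a>0$ in $D$ for $t>0$, and $0\le\p_tu_a\le1$. Along (1.1) the difference $y_1(t)-w_1(t)$ is constant, so
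\[
v(x,s)=u_a(x,T-s),\qquad a=x_1-w_1(s).
\]

Suppose that $v\in X^1$. For $s\ge T/2$, the density of $w_1(s)$ is bounded below on $[-2,2]$. Hence $(\p_1+\p_a)u_a(x,t)$ is square-summable over $x\in D$, $|a|<1$, $t<T/2$. By the energy estimate the same holds for $\p_1u_a$, and therefore for $\p_au_a$. Also $u_a$ is weakly continuous in $a$, since the coefficients of $A_a$ are continuous in $a$ in measure. It follows that
\[
\|u_a-u_0\|_{L_2(D\times(0,T/2))}\le C|a|^{1/2}.
\]
Take a nonzero $h\ge0$ in $C_0^\infty(0,T/2)$ and put $U_a=\int hu_a\,dt$. Then $U_a\in H^1$ and $-A_aU_a=F_a$, where $F_a=\int(h+h'u_a)dt\ge0$. So $\|U_a-U_0\|+\|F_a-F_0\|\le C|a|^{1/2}$.

For $a<0$ let $S_a=D\cap\{a<x_1<0\}$. Expanding the quadratic form, we find
\[
{\cal E}_0(U_a-U_0)+\frac{\Lambda^2-1}2\int_{S_a}|\p_2U_a|^2dx=(F_a-F_0,U_a)-(F_0,U_a-U_0).
\]
Both terms on the left are nonnegative, and the right-hand side is $O(|a|^{1/2})$. Consequently,
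\begin{equation}\tag{5.2}
\int_{S_a}|\p_2U_0|^2dx\le C|a|^{1/2}.
\end{equation}

To contradict (5.2) we use a singular solution, of the kind known for interface problems [17]. With polar coordinates $r,\vartheta$, put
\[
H={\rm Re}\,(\Lambda x_1+ix_2)^{1/5}\quad(x_1\ge0),\qquad H=\frac{\cos(\pi/10)}{\sin(\pi/20)}\,r^{1/5}\sin\frac{3\pi/4-|\vartheta|}5\quad(x_1\le0).
\]
Then $A_0H=0$ on both sides of the line $x_1=0$, and $H$ is continuous across it. By the choice of $\Lambda$, so is $\p_1H$. Thus $H\in W_2^1(D)$ is a positive weak solution that vanishes on the two sides of the corner.

The function $U_0$ is a continuous positive supersolution. Near the two points of $\p D$ with $|x|=1/2$, the boundary is straight and $A_0=\frac12\Delta$. By Hopf's lemma, $U_0\ge cH$ on $D\cap\{|x|=1/2\}$. By the maximum principle, this holds in $D\cap\{|x|<1/2\}$. Since $U_0(x_1,|x_1|)=0$ for $x_1<0$, we obtain, for small $|a|$,
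\[
\int_{S_a}|\p_2U_0|^2dx\ge\int_a^0\frac{U_0(x_1,2|x_1|)^2}{|x_1|}\,dx_1\ge c|a|^{2/5}.
\]
This contradicts (5.2). The theorem is proved.

\section{On the sharpness of Theorems 2.1 and 2.2}

For $D=\R^n$, smooth coefficients and data give a smooth solution of the degenerate equation [6]. Under (1.3), the solution in a $C^2$ region has two derivatives [3]. In our setting, exactly one derivative survives, even in the interior of $D$.

\st{THEOREM 6.1.} \emph{Let $n=d=d_0=1$, $D=(0,1)$, $f=0$, $\beta=1$, and $\Psi=0$.}

\emph{a) There is a bounded $\ph$, independent of $x$, with the following property. For every $s<T$, with positive probability, $\RR_s(\ph,0)$ belongs neither to $C^1(D)$ nor to $W^{1+\gamma}_{1,{\rm loc}}(D)$ for any $\gamma>0$.}

\emph{b) There is a bounded $\ph$ such that $\RR_s(\ph,0)\notin W^1_{1,{\rm loc}}(D)$ a.s.\ for every $s<T$.}

\emph{c) For $\ph=0$, equation (2.1) has a bounded nonzero adapted solution in the sense of distributions in $D$ such that $v(T)=0$ and, for each $t>0$, the function $v(\cdot,t)$ a.s.\ vanishes near $\p D$.}

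\medskip
Part b) shows that the derivative of $\ph$ is needed in Theorem 2.1. Part c) shows that uniqueness is lost if the requirement $v\in X^1$ is replaced by boundedness and vanishing near $\p D$.

\st{THEOREM 6.2.} \emph{Let $D$ be bounded with $\p D\in C^2$, and let $f,\beta$ be nonrandom and independent of $t$. Then $\E(\tau^{x,0}\wedge T)\le C\rho(x)$ in $D$ for some $C$ if and only if (B) holds. Thus (B) is necessary and sufficient for assertion b) of Theorem 2.2.}

\st{THEOREM 6.3.} \emph{Estimate (2.4) fails for $p=1$.}

\medskip
We do not claim that (B) is necessary for (2.4) with an individual finite $p$.

\pf{Theorem 6.1} Fix a Borel function $h$ on $\R$, with $|h|\le1$, that on no interval is equivalent to a continuous function or belongs to any $W_1^\gamma$, $\gamma>0$. Such $h$ exist by Baire's theorem in the set $\{|h|\le1\}\subset L_{1,{\rm loc}}$. Indeed, for a fixed interval, a bound on the $W_1^\gamma$-norm defines a closed nowhere dense subset, and so does the bound ${\rm ess\,osc}\,h\le1$.

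Write $w=w_1$ and $r=T-s$. Let $e(a,c)$ be the mean of the minimum of $r$ and the exit time of $w$ from $(-a,c)$. With $\ell=a+c$,
\[
e(a,c)=ac-\frac{8\ell^2}{\pi^3}\sum_{j\ {\rm odd}}j^{-3}\exp\Big(-\frac{j^2\pi^2r}{2\ell^2}\Big)\sin\frac{j\pi a}{\ell}.
\]
This function is real-analytic for $\ell>0$, and $e(0,c)=0$. Also $\p_ae(0,1)>0$, since $\sum_{j\ \rm odd}j^{-2}=\pi^2/8$.

a) Put $\underline w(t)=\min_{[0,t]}w$ and $\ph(t)=h(\underline w(t))$. For $t\ge s$, let $a_t$ and $c_t$ be the maxima over $[s,t]$ of $w(s)-w(\cdot)$ and of $w(\cdot)-w(s)$. Then
\[
\{\tau>t\}=\{a_t<x,\ c_t<1-x\},\qquad \ph(t)=h_s(a_t),\quad\text{where } h_s(a)=h\big(\underline w(s)\wedge(w(s)-a)\big).
\]
The pair $(a_t,c_t)$ is independent of $\F_s$, and $\int_s^T\P\{a_t<a,\,c_t<c\}dt=e(a,c)$. Hence
\[
v(x,s)=\int_0^xh_s(a)\,\p_ae(a,1-x)\,da .
\]
For $w(s)-\underline w(s)<x<1$, the derivative $\p_xv$ therefore differs from $h(w(s)-x)\,(\p_ae)(x,1-x)$ by a locally Lipschitz function. This interval is nonempty with positive probability. The second factor is analytic and not identically zero, so a) follows.

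b) For $\ph=h(x-w(t))$ we have $v(x,s)=h(x-w(s))\,e(x,1-x)$, and $e(x,1-x)>0$ in $D$.

c) The function $u(x,t)=\P\{\tau^{x,t}\le T\}$ is smooth in $D\times[0,T]$. It satisfies $u_t+\frac12u_{xx}=0$ and $u(\cdot,T)=0$ in $D$. Let $\iota(x,t)$ be the indicator of the set
\[
w(t)-\min_{[0,t]}w<x<1+w(t)-\max_{[0,t]}w .
\]
For each $t>0$ this set is a.s.\ relatively compact in $D$. Put $v=\iota u$, $z=\iota u_x$, and $\chi=z-v_x$. For $\eta\in C_0^\infty(D)$,
\[
(v(t),\eta)=\int_0^1(\eta u)(a+w(t),t)\,1_{\{t<\tau^{a,0}\}}\,da .
\]
It\^o's formula gives
\[
d(v,\eta)=\big[\tfrac12(v,\eta'')+(z,\eta')\big]dt+\big[(v,\eta')+(z,\eta)\big]dw .
\]
This is the equation $dv+(\frac12v_{xx}+\chi_x)dt=\chi\,dw$ tested against $\eta$. The theorem is proved.

\pf{Theorem 6.2} Sufficiency follows from Theorem 2.2 b). If (B) fails, then by compactness there is $x_0\in\p D$ with $\mu(x_0)=0$ and $A\rho(x_0)\ge0$. Start the process at $x_0+\e N(x_0)$, and put $\vartheta=\tau\wedge T$ and $Y(t)=y(t\wedge\vartheta)$. Suppose that $\E\vartheta\le C\e$ for all small $\e$.

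By It\^o's formula, $\E|Y(t)-x_0|^2+\E\rho(Y(t))\le C\e$. The function $\mu$ is Lipschitz, so $A(\rho^2)=2\rho A\rho+|\mu|^2\le C\rho+C|x-x_0|^2$ in $\overline D$. Hence
\[
\E\rho(Y(t))^2\le C\e t\qquad\text{for }t\ge\e .
\]
For every $\kappa>0$ we also have $A\rho\ge-\kappa-C_\kappa|x-x_0|^2$ in $\overline D$. Therefore
\[
\E\rho(Y(t))\ge\e(1-C\kappa-CC_\kappa t)\ge\e/2\qquad\text{for }t\le t_0,
\]
with suitable $\kappa$ and $t_0\in(0,T)$ independent of $\e$. Since $\rho(Y(t))=0$ on $\{\vartheta\le t\}$, the Cauchy--Schwarz inequality gives $\P\{\vartheta>t\}\ge c\e/t$ for $\e\le t\le t_0$. Thus $\E\vartheta\ge c\e\log(t_0/\e)$, a contradiction. The theorem is proved.

\pf{Theorem 6.3} Let $D$ be the unit disc in $\R^2$, $d=d_0=1$, $f=0$, and $\beta(x)=x$ in $\overline D$. Then $|\mu|=1$ on $\p D$, so (B) holds. Until its exit, $y^{x,0}(t)=x\gamma(t)$, where $\gamma(t)=e^{w_1(t)-t/2}$. For $j\ge1$, the event $\Gamma_j=\{\max_{[0,T]}\gamma\le2,\ \gamma(T)\le1/j\}$ has positive probability.

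Take a nonzero $h\in C_0^\infty(\{|x|<1/2\})$, and put $\Psi=1_{\Gamma_j}h(x/\gamma(T))$. Then $\RR_0(0,\Psi)=\P(\Gamma_j)h$, whereas $\E\|\Psi\|_{W_1^1}\le C\P(\Gamma_j)/j$. Letting $j\to\infty$ proves the theorem.

\section{On distributions of It\^o processes}

For $\pi_0\in H^0$ we consider the forward problem
\[
d_t\pi=A^*\pi\,dt-\sum_{k\le d}\dv(\beta_k\pi)\,dw_k,\qquad\pi(0)=\pi_0,
\]
with absorption at $\p D$. We understand it in the following sense: $\pi\in X^0$ and, for every $\eta\in H^2$ and a.e.\ $(t,\o)$,
\begin{equation}\tag{7.1}
(\pi(t),\eta)=(\pi_0,\eta)+\int_0^t(\pi,A\eta)\,dr+\sum_{k\le d}\int_0^t(\pi,B_k\eta)\,dw_k .
\end{equation}
The boundary condition is expressed by the fact that $\nabla\eta$ need not vanish on $\p D$.

\st{THEOREM 7.1.} \emph{Let (B) hold. Then (7.1) has exactly one solution. For every $\ph\in X^0$ and a.e.\ $(t,\o)$,}
\begin{equation}\tag{7.2}
(\pi(t),\ph(t))=\int_D\pi_0(x)\,\E\big\{1_{\{t<\tau^{x,0}\}}\ph(y^{x,0}(t),t)\,\big|\,\F_t\big\}\,dx .
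\end{equation}

If $\pi_0$ is a probability density, then $\pi$ is the conditional density of the process killed at $\p D$. Under coercivity this was proved in [1, Theorem 6.1] and [2], and for $D=\R^n$ it goes back to [18]. Boundary value problems for stochastic transport equations were studied by other methods in [19] and [20]. In contrast to Theorem 6.1 c), uniqueness for (7.1) requires no derivatives of the solution.

\pf{Theorem 7.1} By Lemma 3.1, the map $\ph\mapsto(\pi_0,\E\RR_0(\ph,0))$ is a bounded linear functional on $X^0$. Let $\pi\in X^0$ represent it. Multiplying $\ph$ by arbitrary bounded progressively measurable scalar processes, we obtain (7.2).

Let $\eta\in C^2(\overline D)$ vanish on $\p D$. Apply It\^o's formula to $\eta(y^{x,0}(t\wedge\tau))=1_{\{t<\tau\}}\eta(y^{x,0}(t))$, integrate against $\pi_0$, and take the conditional expectation given $\F_t$. The integrals with respect to $w_k$, $k>d$, disappear. In the other integrals, the integrand at time $r$ is replaced by its conditional expectation given $\F_r$ [18, Chap.~1]. By (7.2), the result is (7.1). It extends to $\eta\in H^2$ by density.

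To prove uniqueness, let $\pi$ solve (7.1) with $\pi_0=0$. Take $\ph\in\W_2$ and $\Psi=0$, and let $v_\nu=\sum c_i(t)e_i$ be the solution of (4.1). Apply the product rule to $\sum c_i(t)(\pi(t),e_i)$, using for $(\pi(t),e_i)$ the continuous versions given by (7.1). This sum vanishes at $t=0$ and at $t=T$. Hence, by (4.3),
\[
0=\E\int_0^T(\pi,\ Av_\nu+B_k\chi_{\nu,k}-P_\nu F_\nu)\,dt=-(\pi,\ph_\nu)_{X^0}.
\]
Let $\nu\to\infty$, and then let $\e\to0$ using (4.4). We obtain $(\pi,\ph)_{X^0}=0$. Since $\W_2$ is dense in $X^0$, it follows that $\pi=0$. The theorem is proved.

\subsection*{References}
\begingroup\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[1] N. G. DOKUCHAEV, Boundary value problems for functionals of Ito processes, Theory Probab. Appl., 36 (1992), pp. 459--476.

[2] N. DOKUCHAEV, Representation of functionals of Ito processes and their first exit times, Stochastics, 83 (2011), pp. 45--66; arXiv:math/0606601.

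[3] K. DU AND S. TANG, Strong solution of backward stochastic partial differential equations in $C^2$ domains, Probab. Theory Related Fields, 154 (2012), pp. 255--285; arXiv:1006.2185.

[4] Y. LI, S. TANG, AND Y. YE, Uniform spatial Schauder estimates for general backward stochastic partial differential equations with random coefficients, arXiv:2611.22285, 2026.

[5] J. MA AND J. YONG, On linear, degenerate backward stochastic partial differential equations, Probab. Theory Related Fields, 113 (1999), pp. 135--170.

[6] K. DU, S. TANG, AND Q. ZHANG, $W^{m,p}$-solution ($p\ge2$) of linear degenerate backward stochastic partial differential equations in the whole space, J. Differential Equations, 254 (2013), pp. 2877--2904.

[7] K. DU AND Q. ZHANG, Semi-linear degenerate backward stochastic partial differential equations and associated forward-backward stochastic differential equations, Stochastic Process. Appl., 123 (2013), pp. 1616--1637.

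[8] N. DOKUCHAEV, Degenerate backward SPDEs in bounded domains and applications to barrier options, Discrete Contin. Dyn. Syst., 35 (2015), pp. 5317--5334; extended version, arXiv:1211.5858.

[9] N. V. KRYLOV AND B. L. ROZOVSKII, Stochastic evolution equations, J. Soviet Math., 16 (1981), pp. 1233--1277.

[10] P. GRISVARD, Elliptic Problems in Nonsmooth Domains, Pitman, Boston, 1985.

[11] N. DOKUCHAEV, Estimates for distances between first exit times via parabolic equations in unbounded cylinders, Probab. Theory Related Fields, 129 (2004), pp. 290--314.

[12] H. KUNITA, Stochastic Flows and Stochastic Differential Equations, Cambridge University Press, Cambridge, 1990.

[13] D. GILBARG AND N. S. TRUDINGER, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer-Verlag, Berlin, 1983.

[14] E. PARDOUX AND S. PENG, Adapted solution of a backward stochastic differential equation, Systems Control Lett., 14 (1990), pp. 55--61.

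[15] O. A. LADYZHENSKAYA, V. A. SOLONNIKOV, AND N. N. URAL'TSEVA, Linear and Quasi-Linear Equations of Parabolic Type, American Mathematical Society, Providence, RI, 1968.

[16] N. V. KRYLOV, Controlled Diffusion Processes, Springer-Verlag, New York, 1980.

[17] R. B. KELLOGG, On the Poisson equation with intersecting interfaces, Applicable Anal., 4 (1974/75), pp. 101--129.

[18] B. L. ROZOVSKII, Stochastic Evolution Systems, Kluwer, Dordrecht, 1990.

[19] T. FUNAKI, Construction of a solution of random transport equation with boundary condition, J. Math. Soc. Japan, 31 (1979), pp. 719--744.

[20] W. NEVES AND C. OLIVERA, Initial-boundary value problem for stochastic transport equations, arXiv:1406.3735.

\endgroup
\end{document}
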